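\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Note}[Theorem]{Note}
\def\CC{\mathbb C}\def\RR{\mathbb R}\def\e{\mathrm e}\def\eps{\varepsilon}
\title{Convergence of Borel--Pad\'e summation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Borel--Pad\'e method sums a factorially divergent series by taking Laplace transforms of the Pad\'e approximants of its Borel transform. We prove its convergence, outside an arbitrarily small set of directions and without positivity assumptions, in two general situations.

In the first, the series is real and its Borel singularities, possibly infinitely many, are real. The method converges if the growth is at most exponential and the discontinuity changes sign $O(r)$ times on $[-r,r]$. This is sharp: with any faster rate it can diverge at every point and in every direction.

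In the second, there are finitely many regular singularities in the complex plane, subject to a condition on Stahl's cut. The error is then $O(\exp(-cn^{2/3}))$, with an explicit constant when the growth has order less than one.

The results apply to linear differential equations, and to the tritronqu\'ee solution of Painlev\'e I in its whole pole-free sector.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The Borel--Pad\'e method}
Let $\sum c_kx^{-k-1}$ be a formal series whose Borel transform $F(p)=\sum c_kp^k/k!$ converges near $0$. Let $\pi_n$ be the $[n/n]$ Pad\'e approximant of $F$. The Borel sum and the Borel--Pad\'e sums in the direction $\theta$ are
\[
f_\theta(x)=\int_0^{\infty \e^{i\theta}}\e^{-xp}F(p)\,dp,\qquad
f_{n,\theta}(x)=\int_0^{\infty \e^{i\theta}}\e^{-xp}\pi_n(p)\,dp .
\]
The second is a finite combination of exponential integrals and powers of $1/x$. It is computed from $c_0,\dots,c_{2n}$, with no knowledge of the singularities of $F$.

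The method was introduced by Graffi, Grecchi and Simon \cite{GGS} and is a standard tool in perturbation theory \cite{Cal}. Castillo, Costin and Costin \cite[\S4]{CCC} propose the same replacement of $F$ by $\pi_n$ as the practical way to obtain their dyadic rational approximations. Costin and Dunne \cite{CD1} and Castillo \cite{Cas} apply it to Painlev\'e I. The basic question is whether $f_{n,\theta}\to f_\theta$.

\subsection{Limitations of the known convergence results}
The answer is yes when $F$ is a Stieltjes function, since positivity then bounds $\pi_n$ along the whole ray. For $F=(1+p)^\alpha$ the approximants are explicit, and Costin and Dunne \cite{CD2} found that the error behaves like $\exp(-3(4n^2x)^{1/3})$. We know of no general convergence theorem beyond cases of these two kinds.

Much more is known about $\pi_n$ itself. Stahl's theorem \cite{St97} gives convergence in capacity on compact sets for functions with branch points. Strong asymptotics for generic algebro-logarithmic singularities are in \cite{AY}. Measures on a segment with an argument of bounded variation are treated in \cite{BKT}, and definitizable functions in \cite{DD}. Already with two sign changes, the poles of the approximants can be dense in the plane \cite{St85}. The ray of integration must therefore be allowed to avoid them.

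\subsection{Overview of the paper}
In \S\ref{sR} we treat real singularities. Theorem \ref{TR} proves convergence, and Theorem \ref{TD} shows that its bound on the sign changes cannot be weakened. In \S\ref{sS} we treat finitely many complex singularities. Theorem \ref{TS} gives a quantitative form of Stahl's theorem, valid on entire rays, and extends the rate of \cite{CD2} to this class as an upper bound. Applications are in \S\ref{sA}, together with a list of what remains open. Auxiliary proofs are in the Appendix.

Several ingredients come from earlier work. Definitizing polynomials are used in \cite{DD}. Using stray zeros of the denominator as free parameters in the orthogonality relations is classical, see \cite{BKT}. The jump relation for the Pad\'e remainder goes back to Nuttall, see \cite{AY}. Suetin \cite{Su} proved a case of Stahl's theorem by the maximum principle. The block construction in Theorem \ref{TD} is in the spirit of Wallin \cite{Wa}.

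\subsection{Why is convergence of the Pad\'e approximants not enough?}
The Laplace contour ends at $p=\infty$, which is typically a branch point, an essential singularity or a limit of singularities. For each $n$, then, $\pi_n$ is accurate only up to some distance $L$. A term $(p/L)^m$ in $\pi_n$ is negligible for $|p|<L/2$, but its Laplace transform $m!\,L^{-m}x^{-m-1}$ is huge if $m\gg L|x|$. So the number of uncontrolled poles has to be $O(L)$. Stahl's theorem gives $o(n)$ for this number and says nothing about $L$. Both of our proofs are built around this count.

\subsection{Notation}
The proofs use the variable $z=1/p$. Put $\phi(z)=F(1/z)$. There are polynomials $P$ and $Q\not\equiv0$ of degree at most $n$ with
\[
R:=Q\phi-P=O(z^{-n-1})\quad(z\to\infty),\qquad \pi_n(1/z)=P(z)/Q(z).
\]
The error is $E=\phi-P/Q=R/Q$. Throughout, $0<\eta<1$. Positive constants $C,c$ do not depend on $n$, $p$ or $\eta$ unless we say so.

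\begin{Lemma}\label{Lel}
(i) Given $\zeta_1,\dots,\zeta_N\in\CC$, for all $z$ whose argument lies outside a set of measure at most $\eta$,
\[
\prod|z-\zeta_i|\ge(\eta/11)^{2N}\prod(|z|+|\zeta_i|).
\]
(ii) If $z_1,\dots,z_N$ divide a segment of length $S$ into $N-1$ equal parts, then $\prod_{i'\ne i}|z_i-z_{i'}|\ge(S/2\e)^{N-1}$.
\end{Lemma}

The proof is in \S\ref{aL}.

\section{Singularities on the real line: convergence and its sharp threshold}\label{sR}

\subsection{Statement of the results}

\begin{Definition}
Let $\sigma>0$. Let $F$ be holomorphic outside $\{t\in\RR:|t|\ge1\}$ and real on $(-1,1)$. We write $F\in\mathcal R_\sigma$ if there are a constant $\nu$ and real numbers $t_i$, with $|t_i|\ge1$ and repetitions allowed, such that for every $r\ge1$:

(R1) the polynomial $\Pi_r(p)=\prod_{|t_i|\le r}(1-p/t_i)$ has degree at most $\nu r^\sigma$;

(R2) with a sign independent of $r$,
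\[
\pm\Pi_r(p)F(p)=\int_{1\le|t|\le r}\frac{d\mu_r(t)}{t-p}+H_r(p),\qquad \|\mu_r\|+\max_{|p|\le r/2}|H_r|\le \e^{\nu r^\sigma},
\]
where $\mu_r$ is a positive measure and $H_r$ is holomorphic in $|p|<r$.
\end{Definition}

Summation by parts in (R1) gives $\log|\Pi_r(p)|\le Cr^\sigma$ for $|p|\le2r$.

\begin{Note}\label{Nsign}
Suppose that the decomposition and bound in (R2) hold for $F$ itself, with $\mu_r$ the restriction of a fixed \emph{signed} measure $\mu$. If $\mu$ changes sign $O(r^\sigma)$ times on $[-r,r]$, then $F\in\mathcal R_\sigma$: take the sign changes as the $t_i$. Repeated $t_i$ also allow multiple poles and other non-integrable singularities. No lower bound or smoothness is required of $\mu$.
\end{Note}

\begin{Theorem}\label{TR}
Let $F\in\mathcal R_\sigma$ and let $I$ be a compact interval of non-real directions.

(i) For all large $n$ and every $\eta$ there is $\Theta_n\subset I$, with $|I\setminus\Theta_n|\le\eta$, such that on each entire ray $\arg p=\theta\in\Theta_n$,
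\begin{equation}\label{estR}
|F(p)-\pi_n(p)|\le\exp\Big(C\eta^{-a\sigma}|p|^\sigma-\frac{cn}{1+|p|^2}\Big).
\end{equation}
The number $a$ depends only on $I$.

(ii) Let $\sigma\le1$ and fix $\eta$. Then $f_\theta(x)-f_{n,\theta}(x)=O(\e^{-cn^{1/3}})$, uniformly for $\theta\in\Theta_n$ and $\Re(x\e^{i\theta})\ge\xi_0$. If $\sigma=1$ we can take $\xi_0=C\eta^{-a}+1$. If $\sigma<1$, any $\xi_0>0$ will do. The constants in the error depend on $\eta$ and $\xi_0$.

(iii) If $F\in\mathcal R_\sigma$ for every $\sigma>0$, then for almost every fixed $\theta$ the estimate in (ii) holds in each half-plane $\Re(x\e^{i\theta})\ge\xi_0>0$.
\end{Theorem}

By Note \ref{Nsign}, Theorem \ref{TR} covers the Cauchy transform of any finite real measure on $[1,\infty)$ with $O(r)$ sign changes on $[1,r]$. The next theorem shows that this is the exact threshold.

\begin{Theorem}\label{TD}
Let $\varphi(r)$ increase to $\infty$. There is a finite real discrete measure $\mu$ on $[1,\infty)$, with at most $r\varphi(r)$ atoms in $[1,r]$, such that $F(p)=\int(t-p)^{-1}d\mu(t)$ has the following property. Along a sequence $n_k$, we have $f_{n_k,\theta}(x)\to\infty$ for every $\theta\in(0,2\pi)$ and every $x$ with $\Re(x\e^{i\theta})>0$.
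\end{Theorem}

\begin{Note}
The set $\Theta_n$ need not be known in order to use Theorem \ref{TR}, or Theorem \ref{TS} below. Fix $x$ with $\Re(x\e^{i\theta})$ large for all $\theta\in I$. Then $f_\theta(x)$ does not depend on $\theta\in I$, while $f_{n,\theta}(x)$ is a step function of $\theta$. Taking $\eta<|I|/2$, we see that the medians over $I$ of the real and imaginary parts of $f_{n,\theta}(x)$ converge, at the stated rate, to those of the Borel sum.
\end{Note}

\subsection{Proof of Theorem \ref{TR}}
We may assume that the sign in (R2) is $+$, that $\nu\ge3$, that $P,Q$ are real and that $Q$ is monic. By symmetry it suffices to estimate $E(z_0)$ for $2\eps\le\arg z_0\le\pi-2\eps$, where $\eps<\pi/8$ is fixed.

For real $t$ we have $|1-p/t|\ge|\sin\arg p|$. Hence (R2) with $r=\max(1,2|p|)$ gives
\begin{equation}\label{Fb}
\log|F(p)|\le C(1+|p|^\sigma)\qquad\text{if }|\sin\arg p|\ge\sin\eps .
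\end{equation}

\emph{Step 1: the scale $L$.} Call a zero $\zeta$ of $Q$ \emph{good} if it is real and simple, $0<|\zeta|<1$, and $\Pi_r(1/z)P/Q$ has a positive residue at $\zeta$ for $r\ge1/|\zeta|$. The sign of this residue is the same for all such $r$.

Let $n-j(L)$ be the number of good zeros with $|\zeta|>1/L$. The function $j(L)$ is nonincreasing and left-continuous, its jumps are at most $2$, and $j(1)=n$. For large $n$, let $L\ge1$ be the largest number with $j(L)\ge4\nu(2L)^\sigma$. Put
\[
j=j(L),\qquad \rho=1/L,\qquad \Pi(z)=\Pi_{2L}(1/z),\qquad k=\deg\Pi_{2L}.
\]
Then $j\ge12$, $k\le j/4$ and $L^\sigma\le j\le CL^\sigma$. Write $Q=Q_1Q_2$, where $Q_1$ is monic and its zeros are the good zeros with $|\zeta|>\rho$. Thus $\deg Q_1=n-j$ and $\deg Q_2=j-(n-\deg Q)$.

\emph{Step 2: a representation of the error.} Let $T=\{\xi\in\RR:\rho<|\xi|<1\}$. Define a monic real polynomial $b$ as follows. At a zero $\zeta$ of $Q_2$ of multiplicity $m$, it vanishes to order
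\[
m\ \text{ if }\zeta\notin T,\qquad 0\ \text{ if }\zeta\in T,\ m=1,\qquad 2\lceil m/2\rceil\ \text{ if }\zeta\in T,\ m\ge2 .
\]
Then $b$ divides $Q_2^2$, $\deg b\le\frac32\deg Q_2$, and $b$ keeps its sign on each half of $T$. Choose a sign and an integer $l\in[j/4,j/4+2)$ so that
\[
V=\pm z^l\,b\,Q_1^2\ge0\quad\text{on }\overline T .
\]
We have $\deg V\le l+n+\deg Q-j/2\le n+\deg Q-1$. Since $E=O(z^{-n-1-\deg Q})$, it follows that $V\Pi E=O(z^{-2})$ at infinity.

Since $l\ge k$, the only finite poles of $V\Pi P/Q$ are at simple zeros of $Q_2$ in $T$. These zeros are not good, so the residues there are nonpositive. Next, (R2) with $r=2L$ reads
\[
\Pi(z)\phi(z)=\int\frac{d\tilde\mu(\xi)}{z-\xi}+\tilde H(z).
\]
Here $\tilde\mu\ge0$ is the image of $t^{-2}\mu_{2L}$ under $\xi=1/t$, and $\tilde H$ is holomorphic in $\rho/2<|z|\le\infty$. Both $\|\tilde\mu\|$ and $\max_{|z|=\rho}|\tilde H|$ are at most $\e^j$.

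Multiply by $V$ and subtract $V\Pi P/Q$. The polynomial parts cancel, and for non-real $z$ with $|z|>\rho$ we obtain
\[
V(z)\Pi(z)E(z)=\int\frac{d\lambda_+(\xi)}{z-\xi}+\int\frac{d\lambda_0(\xi)}{z-\xi}.
\]
The positive measure $\lambda_+$ consists of $V\tilde\mu$ on $\overline T$ and the negatives of the residues above. The measure $\lambda_0$ consists of $V\tilde\mu$ on $|\xi|<\rho$ and $(2\pi i)^{-1}V\tilde H\,d\xi$ on $|\xi|=\rho$. The left side is $O(z^{-2})$, so the total mass of $\lambda_++\lambda_0$ is zero. Therefore
\begin{equation}\label{mass}
\|\lambda_+\|\le\|\lambda_0\|\le2\e^{j}\max_{|\xi|\le\rho}|V|.
\end{equation}

\emph{Step 3: the error is small on a segment.} Put $s=|z_0|$ and $S=\max(s,\rho)$, and let
\[
\beta(z)=\prod\frac{z-\zeta}{S+|\zeta|},
\]
the product being over the zeros of $z^{2k}Q_2^2$ with multiplicity. There are at most $3j$ factors, each of modulus at most $5$ for $|z|\le5S$. Also $\beta\ge0$ on $\RR$.

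Let $z_*$, with $\Im z_*\ge0$, be a point where $|Q_1|$ attains its maximum on $|z|\le\rho$. Let $J$ be the vertical segment $\Re z_*+i[2S,3S]$. For $z\in J$ and each zero $\zeta$ of $Q_1$,
\[
|z-\zeta|^2\ge|z_*-\zeta|^2+3S^2\ge(1+\tfrac34S^2)\,|z_*-\zeta|^2 .
\]
On $J$ we also have $|z|\ge S$ and $|\Pi|\ge(\sin\eps)^k$, and the distance to the supports of $\lambda_+,\lambda_0$ is at least $\rho\ge \e^{-Cj}$. On $|\xi|\le\rho$, each factor $\xi-\zeta$ of $b$ has modulus at most $S+|\zeta|$. So \eqref{mass} gives
\begin{equation}\label{onJ}
\log|\beta E|\le Cj-\frac j4\log\frac S\rho-(n-j)\log(1+\tfrac34S^2)\qquad\text{on }J.
\end{equation}

\emph{Step 4: a bound in a sector.} By \eqref{Fb} and \eqref{onJ}, $|\beta\Pi P/Q|\le \e^{Cj}$ on $J$. Take $2j$ equally spaced points $z_i$ on $J$, and put $\omega(z)=\prod(z-z_i)(z-\bar z_i)$.

The real rational function $\beta\Pi P/(Q\omega)$ is $O(z^{-2})$ and has only simple poles. At the zeros of $Q_1$ its residues are nonnegative. At $z_i$ and $\bar z_i$ they have modulus at most $\e^{Cj}S^{1-4j}$, by Lemma \ref{Lel}(ii). All residues add up to zero, so the sum of those of the first kind obeys a bound of the same form. Partial fractions now give
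\[
|\beta\Pi P/Q|\le \e^{Cj}S/\Im z\qquad\text{for }|z|\le5S,\ \Im z>0.
\]
Together with \eqref{Fb}, this shows that
\begin{equation}\label{inG}
\log|\beta E|\le Cj+Cs^{-\sigma}+\log(S/s)\quad\text{in }G=\{s/2<|z|<5S,\ \eps<\arg z<\pi-\eps\}.
\end{equation}

\emph{Step 5: conclusion.} The function $\beta E$ is holomorphic in $G$. Since the opening of $G$ exceeds $\pi/2$, the harmonic measure of $J$ in $G\setminus J$ at $z_0$ is at least $c(s/S)^2$, with $c$ depending only on $\eps$.

Apply Lemma \ref{Lel}(i) to the zeros of $z^{2k}Q_2^2$, which do not depend on $z_0$. This defines $\Theta_n$ and gives $|\beta(z_0)|\ge(s/S)^{3j}(\eta/11)^{6j}$. Put $p=1/z_0$ and $\tau=\rho/s=|p|/L$. The two-constants theorem, applied to \eqref{onJ} and \eqref{inG}, yields
\[
\log|E(z_0)|\le j\Big[C+6\log\frac{11}\eta+4\log^+\tau-c\log^+\frac1\tau\Big]+C|p|^\sigma-cn\min(1,|p|^{-2}),
\]
where $c$ still depends only on $\eps$.

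The bracket is negative if $\tau\le\tau_0:=c'\eta^{6/c}$, for a small $c'>0$. If $\tau\ge\tau_0$, we use $j\le C|p|^\sigma\tau^{-\sigma}$ to bound the first term by $C\eta^{-7\sigma/c}|p|^\sigma$. This proves (i).

Part (ii) follows by integrating \eqref{estR}, because $|p|+n/(1+|p|^2)\ge cn^{1/3}$.

For (iii) take $\eta=n^{-2}$. By the Borel--Cantelli lemma, almost every $\theta\in I$ lies in $\Theta_n$ for all large $n$. Choose $\sigma$ so small that $n^{2a\sigma}|p|^\sigma=o(|p|+n^{1/3})$ uniformly in $p$, and integrate as before. \qed

\subsection{Proof of Theorem \ref{TD}}
We construct $F=\sum G_k$ by induction. Suppose that $F_{k-1}=G_1+\dots+G_{k-1}$ has $d$ poles, starting from $F_0=0$ and $n_0=0$. Take $L\ge1$ beyond these poles and so large that $m=\lfloor L\varphi(L)/6\rfloor$ exceeds $d$, $2n_{k-1}$ and $kL$. Put $n_k=m+d$ and $N=2n_k+1\le5m$.

Let $y_1,\dots,y_N$ be equally spaced in $[\frac12,1]$. Let $a_i$ be the coefficient of $y^m$ in the Lagrange basis polynomial of $y_i$. By Lemma \ref{Lel}(ii), $|a_i|\le(8\e)^N$. Moreover $\sum_ia_iy_i^h=\delta_{hm}$ for $0\le h<N$. With $t_i=L/y_i\in[L,2L]$ and a number $\gamma>0$ to be chosen,
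\[
G_k(p):=\gamma L^m\sum_i\frac{a_it_i}{t_i-p}=\gamma p^m+O(p^{2n_k+1}).
\]
The sum of the moduli of its residues is at most $\gamma(C_1L)^m$, with $C_1$ absolute. Take $\gamma=(2C_1L)^{-m}$. Then $\sum G_k$ is the Cauchy transform of a finite measure. Since $d+N\le6m\le L\varphi(L)$, the bound on the atoms holds.

All later blocks are $O(p^{2n_k+1})$, so $F=F_{k-1}+\gamma p^m+O(p^{2n_k+1})$. The rational function $F_{k-1}+\gamma p^m$ has degree at most $n_k$, and therefore equals $\pi_{n_k}$. The Laplace transforms of $F_{k-1}$ stay bounded. That of $\gamma p^m$ has modulus at least $|x|^{-1}(k/(2\e C_1|x|))^m$, which tends to infinity. \qed

\section{Finitely many singularities in the complex plane}\label{sS}

\subsection{Statement of the results}

\begin{Definition}
Let $0<\sigma\le1$. We write $F\in\mathcal F_\sigma$ if there is a finite set $\Omega\subset\CC$ such that $F$ continues analytically along all paths in $\CC\setminus\Omega$, with the following growth. In any sector of finite opening on the surface of the logarithm, each branch grows at most like a power at the points of $\Omega$, and at most like $\exp(C|p|^\sigma)$ at infinity. The point $0$ may be singular on other sheets.
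\end{Definition}

In the $z$-plane the finite singular points lie in $\Omega^*=\{0\}\cup\{1/\omega:\omega\in\Omega,\ \omega\ne0\}$. Assume that $F$ is multivalued. We use the following results of Stahl \cite[Theorems 2, 4, 8 and \S5.3]{St12}. See also \cite[\S3]{AY}, and \cite{Ko} for a repair of the first step of Stahl's original existence proof.

Among the compact sets outside which $\phi$ is meromorphic and single-valued, there is a smallest one of minimal capacity, $K$. Its complement $D$ is connected. Let $g$ be the Green function of $D$ with pole at $z=\infty$.
\begin{itemize}
\item[(S1)] $K$ consists of finitely many analytic arcs and possibly some isolated non-polar singularities of $\phi$.
\item[(S2)] $(2\partial_z g)^2$ extends to a rational function, whose poles are simple and lie in $\Omega^*$.
\item[(S3)] The continuations of $\phi$ from the two sides of any arc are different.
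\end{itemize}
By (S2), the arcs issuing from a point of $K$ form a regular star, with two more arms than the order of $(2\partial_zg)^2$ at that point. In particular, $g(z)=O(|z-z_1|^{1/2})$ near any point $z_1$ of an arc, endpoints included.

Suppose that exactly one arc ends at $z=0$, as it does at a branch point in general position. Then $g(1/p)\sim\gamma(\theta)|p|^{-1/2}$ as $p\to\infty$ with $\arg p=\theta$, and $\gamma$ vanishes only in the direction of that arc. Call a compact interval $I$ \emph{admissible} if $\gamma>0$ on $I$ and the rays $\arg z=-\theta$, $\theta\in I$, avoid $K$ and the poles of $\phi$.

\begin{Theorem}\label{TS}
Let $F\in\mathcal F_\sigma$. Suppose that exactly one arc of $K$ ends at $z=0$, and let $I$ be admissible. Put $L=n^{2/(2\sigma+1)}$.

(i) For all large $n$ and every $\eta$ there is $\Theta_n\subset I$, with $|I\setminus\Theta_n|\le\eta$, such that on each entire ray $\arg p=\theta\in\Theta_n$,
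\begin{equation}\label{estS}
\log|F(p)-\pi_n(p)|\le-2n\,g(1/p)+CL^\sigma\Big(\log\frac{11}\eta+\Big|\log\frac{|p|}L\Big|\Big)+C|p|^\sigma .
\end{equation}

(ii) For each $\eta$ there is $\xi_0$ such that $f_\theta(x)-f_{n,\theta}(x)=O(\e^{-cn^{2/3}})$, uniformly for $\theta\in\Theta_n$ and $\Re(x\e^{i\theta})\ge\xi_0$.

(iii) If $\sigma<1$, then for almost every fixed $\theta\in I$ and all $x$ with $\Re(x\e^{i\theta})>0$,
\[
\limsup_{n\to\infty}n^{-2/3}\log|f_\theta(x)-f_{n,\theta}(x)|\le-3\big(\gamma(\theta)^2\,\Re(x\e^{i\theta})\big)^{1/3}.
\]
\end{Theorem}

The assumptions can often be checked without finding $K$.

\begin{Proposition}\label{Psec}
Let $F\in\mathcal F_\sigma$, with $\Omega$ contained in a closed sector $\Sigma$ with vertex $0$ and opening less than $\pi$. Suppose that the branch of $F$ obtained by continuation from $0$ outside $\Sigma$ is ramified at $p=\infty$. Then exactly one arc of $K$ ends at $z=0$, and every compact interval of directions outside $\Sigma$ is admissible.
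\end{Proposition}

The proof is in \S\ref{aP}.

\begin{Note}
For a single branch point at $p=1$ we have $K=[0,1]$ and $\gamma(\theta)=2|\sin(\theta/2)|$. For $x<0$ and $\theta\to\pi$, the bound in (iii) becomes $\exp(-3(4n^2|x|)^{1/3})$. This is the rate found in \cite{CD2} for the explicit model.
\end{Note}

\subsection{Proof of Theorem \ref{TS}}
Put $\delta=1/L$ and $M=L^\sigma=n\delta^{1/2}$, and consider
\[
\Psi=\max\big(\log|Q|-ng,\ \log|R|+ng\big).
\]
We show that $\Psi$ is subharmonic on the sphere up to errors of total size $M$, and hence is constant up to $O(M)$ at each scale. We then show that the first entry attains this constant. Two lemmas are needed; they are proved in \S\ref{aL}.

\begin{Lemma}\label{Lsub}
Let $X$ be a compact subset of a plane domain $G$. Let $u$ be subharmonic in $G$, with $u\le M$ and $\sup_Xu\ge-M$, where $M\ge1$. Then $\int_X|u|\le CM$. If moreover $u$ is the logarithm of the modulus of a polynomial plus a harmonic function, then
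\[
u(z)\ge-CM\big(\log(11/\eta)+\log^+(1/|z|)\big)
\]
for all $z\in X$ whose argument lies outside a set of measure $\eta$. Here $C=C(G,X)$.
\end{Lemma}

\begin{Lemma}\label{Ljump}
Let $w\not\equiv0$ be holomorphic on the surface of $\log z$ near $0$, with $\log|w|\le C|z|^{-\sigma}$ in each sector of finite opening. Then the mean of $\big|\log|w|\big|$ over the disk $|z-z_1|<|z_1|/2$ is $O(|z_1|^{-\sigma})$ as $z_1\to0$ with bounded argument.
\end{Lemma}

\emph{Step 1: local subharmonic models.} Under our assumptions $K$ has no isolated points, since an isolated singularity with power growth is a pole. Let $Z$ be the finite set of points of $K$ that belong to $\Omega^*$ or are zeros of $(2\partial_zg)^2$. It contains $0$. Put $d(z)=\operatorname{dist}(z,Z)$.

We consider disks $B$ in a fixed bounded region. In (a) and (b) below, $B$ has center $z_1$ and radius $\eps d(z_1)$, with $\eps$ small and fixed. In each case we find a function $\psi_B$, subharmonic in $B$, which is close to $\Psi$.

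(a) If $B$ misses $K$, take $\psi_B=\Psi$. If $B$ contains a pole of $\phi$, first multiply $R$ by a fixed polynomial that cancels it. The mean of $|\psi_B-\Psi|$ is $O(1)$. The function $\Psi$ is also subharmonic near $z=\infty$, that point included, because $Q=O(z^n)$ and $R=O(z^{-n})$.

(b) Suppose $B$ meets $K$. By (S2), $g=|H|$ in $B$ with $H$ harmonic. Let $\phi_\pm$ be the continuations to $B$ of $\phi$ from $\{\pm H>0\}$. Put $R_\pm=Q\phi_\pm-P$ and $w=\phi_+-\phi_-$. Then $R_+-R_-=Qw$, and $w\not\equiv0$ by (S3). Take
\[
\psi_B=\max\big(\log|R_+|+nH,\ \log|R_-|-nH\big).
\]
Where $H>0$ we have $\e^{\psi_B}=\max(|R|\e^{ng},|R-Qw|\e^{-ng})$, and similarly where $H<0$. Hence $|\psi_B-\Psi|\le\log2+\big|\log|w|\big|$. By Lemma \ref{Ljump} near $Z$, and by compactness elsewhere, the mean of this quantity is $O(d(z_1)^{-\sigma})$.

(c) If $B$ has small radius $s$ and is centered at a point of $Z$, take $\psi_B=\log\max(|P|,|Q|)$. Then $|\psi_B-\Psi|\le ng+\log(1+|\phi|)$, whose mean is $O(ns^{1/2}+s^{-\sigma})$.

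\emph{Step 2: $\Psi$ is almost constant at each scale.} Cover the sphere by a fixed neighborhood of $\infty$, disks of type (c) with radius $2\delta$, and a Whitney family of disks of types (a) and (b) with $d(z_1)\ge\delta$. The number of disks in each dyadic range of $d$ is bounded. So the means of $|\psi_B-\Psi|$ add up to at most $C(n\delta^{1/2}+\delta^{-\sigma})\le CM$.

Let $\{\chi_B\}$ be a subordinate partition of unity, with $|\nabla^i\chi_B|\le Cr_B^{-i}$ for $i\le2$ on a disk of radius $r_B$. Let $v\ge0$ be smooth on the sphere, with $|\nabla^iv|\le C(\delta+|z|)^{-i}$ for $i=0,1,2$. Since $0\in Z$, we have $r_B\le C(\delta+|z|)$ on each disk, so $|\Delta(\chi_Bv)|\le Cr_B^{-2}$. Therefore
\[
\int\Psi\,\Delta v=\sum_B\int\psi_B\,\Delta(\chi_Bv)+\sum_B\int(\Psi-\psi_B)\,\Delta(\chi_Bv)\ge-CM,
\]
because the terms of the first sum are nonnegative. Applying this to $\|v\|_\infty\pm v$ gives $|\int\Psi\Delta v|\le CM$, with no sign condition on $v$.

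By an \emph{average} we mean an integral against a translate and dilate of a fixed smooth, nonnegative radial function of mass one with support in the unit disk. Let $\delta\le s\le1$. The logarithmic potential of the difference of two such kernels, with radii comparable to $s$ and centers in $|z|\le Cs$, satisfies the conditions on $v$. So there is a number $\kappa_s$ such that
\begin{equation}\label{avg}
\text{all these averages of $\Psi$ equal }\kappa_s+O(M).
\end{equation}
The implied constant depends on the comparability constants, but not on $s$ or $n$.

A subharmonic function is bounded by its averages. Hence $\Psi\le\kappa_s+CM$ at points with $|z|\asymp s$ whose distance from $K$ and from the poles is at least a fixed multiple of $s$.

\emph{Step 3: a lower bound for $Q$ at one point.} Let $A\delta\le s\le s_0$, with $A$ large and $s_0$ small. Let $B$ be a disk of type (b), centered on the arc at distance $s$ from $0$. By (b) and \eqref{avg}, $\psi_B\le\kappa_s+CM$ on $\frac12B$ and $\sup_{\frac14B}\psi_B\ge\kappa_s-CM$.

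Say the second inequality holds for the entry $\log|R_+|+nH$. The disk $\frac14B$ contains a disk of comparable radius on which $H\le-cs^{1/2}$. By Lemma \ref{Lsub}, this entry is at least $\kappa_s-CM$ at some point $z_s$ of the latter disk. At $z_s$ we then have
\[
\log|R_+|\ge\kappa_s+ng-CM,\qquad\log|R_-|\le\kappa_s-ng+CM,\qquad ng\ge cA^{1/2}M.
\]
If $A$ is large enough, $|Qw|=|R_+-R_-|\ge\frac12|R_+|$ at $z_s$. Since $\log|w|\le Cs^{-\sigma}\le CM$ there,
\begin{equation}\label{anchor}
\log|Q(z_s)|-ng(z_s)\ge\kappa_s-CM .
\end{equation}
We now fix $A$ and put $s_1=A\delta$.

\emph{Step 4: proof of (i).} We distinguish three ranges.

First let $s=2^is_1\le s_0$. Only one arc ends at $0$. So the annulus $\frac14<|z|/s<4$, with a fixed thin sector around that arc removed, is a connected subset of $D$. It contains $z_s$ and the part $s\le|z|\le2s$ of our rays. Rescale it by $s$, and apply Lemma \ref{Lsub} to $\log|Q|-ng-\kappa_s$, using \eqref{anchor} and taking $2^{-i-2}\eta$ in place of $\eta$. As $\log|R|\le\kappa_s-ng+CM$, we get
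\[
\log|R/Q|\le-2ng+CM\big(\log(11/\eta)+i\big)\qquad(s\le|z|\le2s).
\]
This implies \eqref{estS}, since $2^i\le L/|p|$.

Next let $|z|\ge s_0$. Take a fixed domain, relatively compact in $D$ minus the poles of $\phi$, which contains $z=\infty$, this part of the rays, and all possible points $z_{s_0}$. There $\Psi\le\kappa_{s_0}+CM$, by \eqref{avg} and the maximum principle near $\infty$. As a function of $p$, $\log|Q|-ng$ is the logarithm of the modulus of a polynomial plus a harmonic function. Lemma \ref{Lsub} in the variable $p$, with $\eta/4$, gives \eqref{estS}.

Finally let $|z|\le s_1$. By (c) and \eqref{avg}, $\log\max(|P|,|Q|)\le\kappa_{s_1}+CM$ on $|z|<4s_1$. By \eqref{anchor} and Lemma \ref{Lsub} in this disk, with $\eta/4$,
\[
\log|P/Q|\le CM\big(\log(11/\eta)+\log(s_1/|z|)\big).
\]
Here $ng\le CM$ and $\log|F|\le C|p|^\sigma$, so \eqref{estS} holds again.

The excluded directions have total measure at most $\eta$.

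\emph{Step 5: proof of (ii) and (iii).} On our rays, $g\ge c|p|^{-1/2}$ for $|p|\ge1$, and $g\ge c(1+\log(1/|p|))$ for $|p|\le1$. Since $M\log n=o(n)$, the part $|p|\le1$ contributes $O(\e^{-cn})$ to the Laplace integral of the error, provided $\eta\ge n^{-2}$.

For $|p|\ge1$ put $y=|p|/L$, so that $n|p|^{-1/2}=My^{-1/2}$ and $|p|^\sigma=My^\sigma$. We have $C(\log(11/\eta)+|\log y|)\le cy^{-1/2}+C_\eta y^\sigma$. So \eqref{estS} gives, with a larger $C_\eta$,
\[
|F-\pi_n|\le\exp\big(C_\eta|p|^\sigma-cn|p|^{-1/2}\big).
\]
Integration proves (ii).

For (iii) take $\eta=n^{-2}$ and use the Borel--Cantelli lemma. As $\sigma<1$, we have $M\log n=o(n^{2/3})$. So for $|p|\ge1$ the last two terms of \eqref{estS} are $o(n^{2/3}+|p|)$, uniformly. The range $|p|\le n^{1/2}$ contributes $O(\e^{-cn^{3/4}})$, and beyond it $g=(\gamma(\theta)+o(1))|p|^{-1/2}$. It remains to note that
\[
\min_{\tau>0}\big(\xi\tau+2n\gamma\tau^{-1/2}\big)=3(n^2\gamma^2\xi)^{1/3}.
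\]
\qed

\section{Borel--Pad\'e sums of solutions of differential equations}\label{sA}

\subsection{Linear equations}
Consider a linear equation with polynomial coefficients whose formal solutions at infinity are of the form $\e^{-\omega x}x^\alpha$ times power series in $1/x$, possibly with logarithms. The Borel transform of a power series solution then has regular singularities, located among the $\omega$'s, and exponential growth \cite{Ma}. It therefore belongs to $\mathcal F_1$. Theorem \ref{TS} and Proposition \ref{Psec} apply whenever the nonzero $\omega$'s lie in an open half-plane bounded by a line through $0$ and $F$ is ramified at infinity. The coefficients and Stokes constants may be complex.

\subsection{The tritronqu\'ee solution of Painlev\'e I}
As in \cite{CD1}, write the tritronqu\'ee solution of $y''=6y^2-X$ as $y=-\sqrt{X/6}\,(1+h(t))$, with $t=(24X)^{5/4}/30$. Then $h\sim\frac4{25}t^{-2}-\frac{392}{625}t^{-4}+\cdots$, and its Borel transform $F$ is real and odd. The pole-free sector $|\arg X|<4\pi/5$ corresponds to $|\arg t|<\pi$.

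\begin{Corollary}
For almost every $\theta\in(-\pi/2,\pi/2)$, the Borel--Pad\'e sums of this series converge to $h(t)$, with error $O(\e^{-cn^{1/3}})$ locally uniformly in $\Re(t\e^{i\theta})>0$. These half-planes cover the whole sector $|\arg t|<\pi$.
\end{Corollary}

\begin{proof}
We use three known facts.

(1) $F$ is holomorphic outside $\pm i[1,\infty)$. From either side it continues analytically across these rays, except at their integer points. There it has integrable singularities, with convergent expansions in half-integer powers and logarithms \cite{Co,CCH}.

(2) $y$ is analytic at $0$ and in $|\arg X|\le4\pi/5$, and $y(0)\approx-0.19$ is nonzero \cite{CHT}.

(3) $h\to0$ uniformly in $|\arg t|\le\pi$. Within a bounded distance of the ray $t=s\e^{i\pi}$, $s\to\infty$, it is a linear combination of $\e^{ iks}s^{-|k|/2}$, $k=\pm1,\pm2$, plus $O(s^{-3/2})$ \cite[Theorems 2, 5, 7]{CCH}. By Cauchy's estimates, the derivative of the remainder is also $O(s^{-3/2})$.

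Fold the contour of the inverse Laplace transform onto the negative axis. For $\Re p>0$ this gives
\[
F(p)=\int_0^\infty \e^{-ps}u(s)\,ds,\qquad u(s)=-\pi^{-1}\Im h(s\e^{i\pi}).
\]
By (2), $1+h=\alpha t^{-2/5}+t^{2/5}A(t^{4/5})$ near $0$, with $A$ analytic and $\alpha\ne0$ real. Together with (3), this gives
\[
u(s)=\alpha_0s^{-2/5}+\sum_{k=\pm1,\pm2}\alpha_k\e^{iks}(1+s)^{-|k|/2}+u_1(s),
\]
where $\alpha_0\ne0$ is real, $u_1$ is bounded and $u_1'\in L^1(0,\infty)$. One integration by parts yields
\[
F(p)=\alpha_0\Gamma(\tfrac35)\,p^{-3/5}+O(1/p),\qquad\text{uniformly for }\Re p>0,\ |p|\ge3 .
\]

It follows that $-iF(ip)$ is the Cauchy transform of the real density $\pi^{-1}\Re F(i\tau+0)$. This density is asymptotic to a nonzero multiple of $|\tau|^{-3/5}$. By (1), it changes sign finitely often on bounded sets, and hence finitely often in all. By Note \ref{Nsign}, $-iF(ip)\in\mathcal R_\sigma$ for every $\sigma>0$. Pad\'e approximation commutes with this rotation, so Theorem \ref{TR}(iii) applies.
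\end{proof}

\begin{Note}
The theorems do not cover infinitely many singularities on non-collinear rays, or on a line with a discontinuity that is not real up to a constant factor. Theorem \ref{TS} also leaves out the cases where no arc, or several arcs, end at $z=0$, and the directions whose rays cross $K$. We have not verified our hypotheses for the anharmonic oscillator of \cite{GGS}. By Theorem \ref{TD}, resurgence together with exponential bounds away from the singular rays is not sufficient for convergence.
\end{Note}

\section{Appendix}

\subsection{Proofs of Lemmas \ref{Lel}, \ref{Lsub} and \ref{Ljump}}\label{aL}

\begin{proof}[Proof of Lemma \ref{Lel}]
(i) With $\alpha_i=\arg z-\arg\zeta_i$, we have $|z-\zeta_i|\ge(|z|+|\zeta_i|)|\sin(\alpha_i/2)|$. The geometric mean of the numbers $|\sin(\alpha_i/2)|^{-1/2}$ is at most their arithmetic mean. The integral of the latter over $\arg z\in[0,2\pi]$ is less than $11$. So the geometric mean exceeds $11/\eta$ only on a set of measure at most $\eta$.

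(ii) The product equals $(S/(N-1))^{N-1}(i-1)!\,(N-i)!$, and
\[
(i-1)!\,(N-i)!\ge2^{1-N}(N-1)!\ge\big((N-1)/2\e\big)^{N-1}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma \ref{Lsub}]
Subharmonic functions that are bounded above by $1$, and whose supremum on $X$ is at least $-1$, form a bounded set in $L^1_{\rm loc}(G)$ \cite[Theorem 4.1.9]{Ho}. Applied to $u/M$, this proves the first claim. It also bounds the Riesz mass of $u$ on a compact neighborhood $X'$ of $X$ by $CM$.

So the polynomial has at most $CM$ zeros $\zeta$ in $X'$. The function $u-\sum\log|z-\zeta|$ is harmonic inside $X'$ and has $L^1$ norm $O(M)$ there. Hence it is $O(M)$ on $X$. Now apply Lemma \ref{Lel}(i).
\end{proof}

\begin{proof}[Proof of Lemma \ref{Ljump}]
In the variable $\xi=z^{-\sigma/2}$ we have $\log|w|\le C|\xi|^2$ in each sector, for large $|\xi|$. Carleman's formula for the right half-plane \cite[Ch.~V]{Le} gives
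\[
\frac1{\pi r}\int_{-\pi/2}^{\pi/2}\log|w(r\e^{i\alpha})|\cos\alpha\,d\alpha\ge-C-\frac1{2\pi}\int_{r_0}^r\frac{\log^+|w(iy)w(-iy)|}{y^2}\,dy\ge-Cr .
\]
So $\log|w|\ge-Cr^2$ at some point of the semicircle of radius $r=|z_1|^{-\sigma/2}$. Rescale $z$ by $|z_1|$. Then apply the first part of Lemma \ref{Lsub}, in the variable $\log z$, on a fixed rectangle containing both this semicircle and the disk.
\end{proof}

\subsection{Proof of Proposition \ref{Psec}}\label{aP}
Let $K'$ be the union of the closed arcs of $K$. We first recall why $K'$ lies in the convex hull of $\Omega^*$.

If it does not, some supporting line $\ell$ of $K'$ misses $\Omega^*$. At a point $z_1\in K'\cap\ell$, the star of arcs has at least two arms by (S2). It lies on one side of $\ell$, so it has exactly two. Then $g=|H|$ near $z_1$, with $H$ harmonic. For the outer unit normal $\mathbf n$ to $\ell$, this gives $g(z_1+\eps\mathbf n)-g(z_1-\eps\mathbf n)=O(\eps^2)$.

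On the other hand, $g=\int\log|z-\xi|\,d\lambda(\xi)+\text{const}$, where $\lambda$ is the equilibrium measure, with support $K'$. By Fatou's lemma, the same difference is at least $c\eps$ unless $K'\subset\ell$. But if $K'\subset\ell$, its endpoints are poles of $(2\partial_zg)^2$ lying on $\ell$. This contradicts (S2).

Thus $K$ lies in the image of $\Sigma$ under $z=1/p$, which is a sector of opening less than $\pi$. A regular star at its vertex can have at most one arm. It has one, since otherwise $\phi$ would be single-valued near $z=0$. Directions outside $\Sigma$ are then admissible. \qed

\end{document}
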